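\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\title{Classification of fusion rings of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dong, Palcoux, and Plessis classified the fusion rings of rank four that are vanishing, meaning that some multiplication matrix is singular. We remove this hypothesis and parametrize all fusion rings of rank four. In the integral case, we prove that associativity follows from the linear dimension equations and that a nonpointed ring is determined by its type. As an application, for large $B$ there are more than $B^{5/2}$ fusion rings of rank four and multiplicity at most $B$, of which only $O(B^2\log^3B)$ are vanishing.
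\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let us first fix the vocabulary. A \emph{fusion ring} of rank $r$ is an associative ring with a $\Z$-basis $\{X_1=\one,\dots,X_r\}$ and an involution $i\mapsto i^*$, whose \emph{structure constants}, defined by $X_iX_j=\sum_kN_{ijk}X_k$, are nonnegative integers satisfying
\[
N_{ij1}=N_{ji1}=\delta_{i^*j}\qquad\text{and}\qquad N_{ijk}=N_{i^*kj}=N_{kj^*i}.
\]
Isomorphisms are required to preserve the basis. The largest structure constant is the \emph{multiplicity}. The \emph{multiplication matrix} of $X_i$ is $N_{X_i}=(N_{ijk})_{j,k}$, and its spectral radius is written $\FPdim(X_i)$. The list of these numbers is the \emph{type} of the ring, and the sum of their squares is its \emph{global dimension}.

A fusion ring is \emph{integral} if its type consists of integers, \emph{pointed} if its type is $(1,\dots,1)$, and \emph{self-dual} if the involution is trivial. It is \emph{simple} if its only fusion subrings are $\Z\one$ and itself. Following \cite{DPP}, it is \emph{vanishing} if some $N_{X_i}$ is singular.

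\subsection{Motivation for removing the vanishing property}
Exactly fifteen fusion rings of rank four can be categorified over $\mathbb C$ \cite{DPP0}, but there are infinitely many abstract ones. Those of small multiplicity or small global dimension have been enumerated by computer \cite{VS,DPP0}. Without a bound on the size, two classes were understood. Larson \cite[Section 2]{Lar} parametrized the non-self-dual rings. Dong, Palcoux, and Plessis \cite{DPP} parametrized the vanishing rings, and described the integral ones among them by means of Markov equations.

The computations suggest that much is left out. For example, Bruns and Palcoux found $1121$ simple integral fusion rings of rank four and global dimension at most $10^9$, with no apparent pattern; see \cite[Section 1]{ABDP}. We will prove that the two classes above contain a proportion zero of all fusion rings of rank four, and also of the integral ones.

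\subsection{Main results}
A fusion ring of rank four is commutative \cite[Proposition 2.1]{Lar}. Throughout, $\cR$ is a $\Z$-module with basis $\{\one,X,Y,Z\}$, endowed with a commutative multiplication that satisfies all the axioms of a fusion ring except possibly associativity. Nothing is assumed about determinants.

The non-self-dual case is recalled in Section \ref{sec:nsd}. When $\cR$ is self-dual, we keep the notation of \cite{DPP}:
\begin{equation}\label{eq:matrices}
N_X=\begin{pmatrix}0&1&0&0\\1&a&b&c\\0&b&d&e\\0&c&e&f\end{pmatrix},\quad
N_Y=\begin{pmatrix}0&0&1&0\\0&b&d&e\\1&d&g&h\\0&e&h&i\end{pmatrix},\quad
N_Z=\begin{pmatrix}0&0&0&1\\0&c&e&f\\0&e&h&i\\1&f&i&j\end{pmatrix}.
\end{equation}
We call $\cR$ \emph{degenerate} if $bf-ce=cd-be=0$. Section \ref{sec:deg} shows that the degenerate fusion rings form two explicit families, and that up to isomorphism they are exactly the non-simple self-dual ones.

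For the nondegenerate case we need some quantities, all computed from $(b,c,d,e,f)$ alone. Let
\[
\rho=\gcd(e,d-f)\qquad\text{and}\qquad\delta=1+df-e^2=1-\det(N_X).
\]
When $\rho>0$, put
\[
p=\frac e\rho,\qquad q=\frac{d-f}\rho,\qquad m=\frac{bf-ce}\rho,\qquad n=\frac{cd-be}\rho,
\]
fix integers $\bar p,\bar q$ with $p\bar p+q\bar q=1$, and put $\sigma=\bar p\,bc+\bar q\,(b^2-c^2)$. When moreover $m$ and $n$ are integers, not both zero, let $\kappa=\gcd(\rho m,\rho n,cm-bn)$ and
\[
\mathbf k=\frac1\kappa\,(\rho n,\ -\rho m,\ cm-bn),\qquad
\mathbf w=\frac1\kappa\,(\sigma m-\delta b,\ \sigma n-\delta c,\ -\delta\rho).
\]
The vector $\mathbf k\in\Z^3$ is primitive, and we fix $\bar{\mathbf k}\in\Z^3$ with $\bar{\mathbf k}\cdot\mathbf k=1$. The following theorem, proved in Section \ref{sec:nondeg}, holds for any choice of $\bar p$, $\bar q$, and $\bar{\mathbf k}$.

\begin{theorem}\label{thm:main}
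Let $\cR$ be self-dual and nondegenerate. Then $\cR$ is a fusion ring if and only if the following hold:
\begin{enumerate}
\item[(a)] $\rho$ is positive and divides $bf-ce$ and $cd-be$;
\item[(b)] $\kappa$ divides $\sigma m-\delta b$, $\sigma n-\delta c$, and $\delta\rho$;
\item[(c)] there is an integer $t$ such that, with $(r,s,u)=\bar{\mathbf k}\times\mathbf w+t\,\mathbf k$,
\[
a=d+f+u,\quad h=pr+\bar qn,\quad i=ps-\bar qm,\quad g=i+qr-\bar pn,\quad j=h-qs-\bar pm.
\]
\end{enumerate}
In this case $t$ is unique, and $\cR$ is simple if and only if $(d,h)\ne(0,0)$ and $(f,i)\neq(0,0)$.
\end{theorem}

\begin{remark}
Conditions (a) and (b) involve only $(b,c,d,e,f)$. Once they hold, \emph{every} integer $t$ gives integer constants and an associative multiplication. These constants are affine in $t$, so their nonnegativity amounts to $t$ lying in an explicit interval. Two tuples define isomorphic rings exactly when they differ by a permutation of $X,Y,Z$, so an isomorphism class is listed at most six times. The rings of \cite[Theorem 1.1]{DPP} are those with $\delta=1$ and $df>0$; see Subsection \ref{ss:vanishing}.
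\end{remark}

\begin{example}
Take $(b,c,d,e,f)=(1,0,N,1,N)$ with $N\geq2$. Then $\rho=\kappa=1$, so (a) and (b) hold. With $(\bar p,\bar q)=(1,0)$, we find $\mathbf k=(-1,-N,1)$ and $\mathbf w=(-N^2,0,-N^2)$. Part (c) gives exactly $N+1$ fusion rings:
\[
(a,\dots,j)=(N-l,\ 1,\ 0,\ N,\ 1,\ N,\ Nl+1,\ N+l,\ Nl,\ l),\qquad 0\le l\le N.
\]
All are simple. None is vanishing, the three determinants being $1-N^2$, $1-Nl$, and $1$.
\end{example}

Section \ref{sec:integral} deals with integral rings. There the quadratic equations disappear, and the type becomes a complete invariant outside the pointed case.

\begin{theorem}\label{thm:integral}
Let $x,y,z\geq2$ be integers. A fusion ring of type $(1,x,y,z)$ exists if and only if the linear system
\begin{equation}\label{eq:dim}
\begin{aligned}
ax+by+cz&=x^2-1,&\qquad bx+dy+ez&=xy,\\
dx+gy+hz&=y^2-1,& cx+ey+fz&=xz,\\
fx+iy+jz&=z^2-1,& ex+hy+iz&=yz
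\end{aligned}
\end{equation}
has a solution in nonnegative integers $a,\dots,j$. This solution is then unique, and the ring is the simple self-dual ring given by \eqref{eq:matrices}.

The remaining integral fusion rings of rank four are $\Z[C_4]$, $\Z[C_2\times C_2]$, and one ring of each of the types $(1,1,1,3)$, $(1,1,2,2)$, $(1,1,2,3)$, $(1,1,2,6)$. In particular, a nonpointed integral fusion ring of rank four is determined by its type.
\end{theorem}

We do not obtain a closed parametrization of the types that occur. The criterion does, however, produce a family that is much denser than the Fibonacci family of \cite{DPP}.

\begin{theorem}\label{thm:family}
For every positive integer $t\equiv76\pmod{196}$, there is a simple nonvanishing fusion ring of type
\[
(1,\ 14t^2-t+4,\ 14t^2-2t+7,\ 14t^2+3t+6).
\]
Hence there are $\gg D^{1/4}$ integral fusion rings of rank four and global dimension at most $D$ as $D\to\infty$. For every $\varepsilon>0$, only $O_\varepsilon(D^\varepsilon)$ of them are vanishing.
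\end{theorem}

In Section \ref{sec:count}, we measure how much larger the full classification is than the vanishing one. Rings are always counted up to isomorphism.

\begin{theorem}\label{thm:count}
Let $\varepsilon>0$ and $B\geq2$. The number of fusion rings of rank four and multiplicity at most $B$ is $\gg_\varepsilon B^{121/48-\varepsilon}$. Only $O(B^2\log^3B)$ of them are vanishing, non-simple, or non-self-dual.
\end{theorem}

Note that $121/48>5/2$. We do not determine the exact order of growth, and we do not expect this exponent to be optimal.

\section{The non-self-dual setting}\label{sec:nsd}

The result of this section is due to Larson \cite[Section 2]{Lar}. We include a short proof to make the classification complete. Suppose that $X^*=X$ and $Y^*=Z$. With letters local to this section, the multiplication is given by
\begin{align*}
X^2&=\one+aX+b(Y+Z),& XY&=bX+dY+eZ,\\
YZ&=\one+dX+g(Y+Z),& Y^2&=eX+gY+hZ,
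\end{align*}
and by the rules obtained on exchanging $Y$ and $Z$.

\begin{lemma}\label{lem:nsd}
The module $\cR$ is a fusion ring if and only if there are coprime integers $x,y$ of opposite parity and an integer $k$ such that $(b,d,e,h)=(ky,\,(k+1)x,\,kx,\,g+y)$ and
\begin{equation}\label{eq:nsd}
ax=ky^2+x^2-1,\qquad 2gy=(2k+1)x^2-y^2+1.
\end{equation}
\end{lemma}

\begin{proof}
Associativity amounts to the four equations
\begin{align*}
h^2-g^2&=1+d^2-e^2,& b(d-e)&=e(h-g),\\
1+ad+2bg&=b^2+d^2+e^2,& ae+b(g+h)&=b^2+2de.
\end{align*}
By the first, $x=d-e$ and $y=h-g$ are coprime. The second then says that $(b,e)=k(y,x)$ for an integer $k$. The first equation and the difference of the last two become \eqref{eq:nsd}, which forces $x+y$ to be odd. The last equation is a consequence of \eqref{eq:nsd}.
\end{proof}

If $xy\neq0$, then \eqref{eq:nsd} gives integers $a$ and $g$ for exactly one class of $k$ modulo $xy$. If $xy=0$, then either $(x,y,k,g)=(0,1,1,0)$ with $a$ arbitrary, or $(x,y,k,a)=(-1,0,-1,0)$ with $g$ arbitrary.

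\section{The self-dual setting: degenerate rings}\label{sec:deg}

From here on, $\cR$ is given by \eqref{eq:matrices}, and $\langle\cdot,\cdot\rangle$ is the inner product for which the basis is orthonormal. The trilinear form $\langle UV,W\rangle$ is symmetric. Hence $\cR$ is associative if and only if $\langle UV,U'V'\rangle$ is symmetric in its four arguments, that is, if and only if
\begin{gather}
e(g-i)-(d-f)h=be-cd,\qquad e(h-j)-(d-f)i=bf-ce,\label{eq:A}\\
h(h-j)-i(g-i)=1+df-e^2,\label{eq:B}\\
\left\{\begin{aligned}
ad+bg+ch&=b^2+d^2+e^2-1,\\
ae+bh+ci&=bc+e(d+f),\\
af+bi+cj&=c^2+e^2+f^2-1.
\end{aligned}\right.\label{eq:C}
\end{gather}

\begin{lemma}\label{lem:rankthree}
If $\cR$ is a fusion ring with $d=e=f=0$, then, up to exchanging $Y$ and $Z$, we have $Y^2=\one$, $YX=X$, and $YZ=Z$. Consequently, every non-simple self-dual fusion ring of rank four has a fusion subring of rank two.
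\end{lemma}

\begin{proof}
By \eqref{eq:C}, the integers $b,c$ are positive and coprime, and $bh+ci=bc$. So $(h,i)$ is $(0,b)$ or $(c,0)$, and by symmetry we may assume the former. Then $b(b-g)=1$, which gives $b=i=1$ and $g=0$. For the last assertion, note that $\{\one,Y,Z\}$ spans a subring exactly when $d=e=f=0$.
\end{proof}

\begin{lemma}\label{lem:deg}
Up to isomorphism, the degenerate fusion rings are given by the nonnegative tuples $(a,\dots,j)$ of the following forms:
\begin{enumerate}
\item[(I)] $(0,0,0,1,0,1,g,h,i,j)$, where $gi+hj=h^2+i^2-2$;
\item[(II)] $(d+f,\,0,\,0,\,d,\,e,\,f,\,ps+qr,\,pr,\,ps,\,pr-qs)$, where $e^2-df=1$ and $r,s\in\Z$.
\end{enumerate}
These are also, up to isomorphism, the non-simple self-dual fusion rings of rank four.
\end{lemma}

\begin{proof}
Suppose that $\rho=0$, so that $e=0$, $d=f$, and $bd=cd=0$. If $d>0$, then $b=c=0$, and \eqref{eq:C} is equivalent to $d=1$, $a=0$. Only \eqref{eq:B} remains, and we get (I). If $d=0$, Lemma \ref{lem:rankthree} leads to the same family after relabelling.

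Suppose that $\rho>0$. Then \eqref{eq:A} says that $(h,g-i)=r(p,q)$ and $(i,h-j)=s(p,q)$ with $r,s\in\Z$, and \eqref{eq:B} becomes $e^2-df=1$. The equations $bf=ce$ and $cd=be$ now force $b=c=0$, and \eqref{eq:C} reduces to $a=d+f$. This is (II).

In both families $\{\one,X\}$ spans a subring. Conversely, by Lemma \ref{lem:rankthree}, a non-simple ring can be labelled so that $b=c=0$, and it is then degenerate.
\end{proof}

The equation in (I) is linear in $(g,j)$, and has integer solutions exactly when $\gcd(h,i)$ divides $2$.

\section{The self-dual setting: nondegenerate rings}\label{sec:nondeg}

We now prove Theorem \ref{thm:main}. The point is the order in which the equations are solved. Once \eqref{eq:A} is solved, the quadratic equation \eqref{eq:B} becomes linear, and the three equations \eqref{eq:C} collapse to a single linear one.

\subsection{Reductions}
Let $\cR$ be nondegenerate. Condition (a) follows from \eqref{eq:A}, so we may assume that it holds.

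\begin{lemma}\label{lem:reduction}
The module $\cR$ is a fusion ring if and only if $a,g,h,i,j$ are given by the five formulas of Theorem \ref{thm:main} \textup{(c)} for some $(r,s,u)\in\Z^3$ satisfying
\begin{equation}\label{eq:linear}
mr+ns=\delta,\qquad br+cs+\rho u=\sigma.
\end{equation}
The triple $(r,s,u)$ is then unique.
\end{lemma}

\begin{proof}
Put $u=a-d-f$. After division by $\rho$, equations \eqref{eq:A} read $p(g-i)-qh=-n$ and $p(h-j)-qi=m$. Since $p\bar p+q\bar q=1$, they hold if and only if
\[
(h,\,g-i)=r(p,q)+n(\bar q,-\bar p),\qquad (i,\,h-j)=s(p,q)-m(\bar q,-\bar p)
\]
for integers $r,s$, which are unique. The left side of \eqref{eq:B} is the determinant of these two vectors, namely $mr+ns$. So \eqref{eq:B} is the first equation of \eqref{eq:linear}.

The definitions give $cn-bm=(c^2d-b^2f)/\rho$, $bn-cm=qbc-p(b^2-c^2)$, and
\[
bq+cp+m=\frac{bd}\rho,\quad bp+n=\frac{cd}\rho,\quad cp+m=\frac{bf}\rho,\quad bp-cq+n=\frac{cf}\rho.
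\]
Substituting the formulas for $g,h,i,j$, and multiplying the terms $b^2$, $bc$, $c^2$ below by $p\bar p+q\bar q=1$, we obtain
\begin{align*}
bg+ch-b^2+(mr+ns)&=(br+cs-\sigma)\,d/\rho,\\
bh+ci-bc&=(br+cs-\sigma)\,e/\rho,\\
bi+cj-c^2+(mr+ns)&=(br+cs-\sigma)\,f/\rho.
\end{align*}
When $mr+ns=\delta$, equations \eqref{eq:C} say that the three left sides are $-du$, $-eu$, and $-fu$. As $(d,e,f)\ne(0,0,0)$, this is equivalent to the second equation of \eqref{eq:linear}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $\mathbf z=(r,s,u)$, $\mathbf m=(m,n,0)$, and $\mathbf b=(b,c,\rho)$. Then
\[
\mathbf m\times\mathbf b=\kappa\mathbf k\neq0,\qquad \sigma\mathbf m-\delta\mathbf b=\kappa\mathbf w,\qquad
\mathbf z\times(\mathbf m\times\mathbf b)=(\mathbf z\cdot\mathbf b)\,\mathbf m-(\mathbf z\cdot\mathbf m)\,\mathbf b.
\]
Thus \eqref{eq:linear} is equivalent to $\mathbf z\times\mathbf k=\mathbf w$. An integer solution can exist only if $\mathbf w\in\Z^3$, which is (b). Conversely, if (b) holds, then $\bar{\mathbf k}\times\mathbf w$ is an integer solution, because $\mathbf w\cdot\mathbf k=0$ and $\bar{\mathbf k}\cdot\mathbf k=1$. Since $\mathbf k$ is primitive, the integer solutions are the vectors $\bar{\mathbf k}\times\mathbf w+t\mathbf k$ with $t\in\Z$. Lemma \ref{lem:reduction} now gives the equivalence and the uniqueness of $t$.

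By Lemma \ref{lem:rankthree}, the ring is non-simple exactly when one of the pairs $(b,c)$, $(d,h)$, $(f,i)$ is zero. The first is nonzero by nondegeneracy. \qed

\subsection{The vanishing specialization}\label{ss:vanishing}
Let $\cR$ be a nondegenerate fusion ring with $e^2=df>0$. As in \cite{DPP}, write $(d,e,f)=\lambda(q_0^2,p_0q_0,p_0^2)$ with $p_0,q_0$ positive and coprime. Then
\[
\rho=\lambda,\qquad \delta=1,\qquad (m,n)=(q_0c-p_0b)(-p_0,q_0).
\]
The equation $mr+ns=1$ forces $q_0c-p_0b=\pm1$, which is condition (2a) of \cite[Theorem 1.1]{DPP} up to exchanging $Y$ and $Z$. Put $K=bq_0+cp_0>0$. Then $\kappa=\gcd(\lambda,K)$, and the last coordinate of $\mathbf k$ is $\mp K/\kappa$. So, for given $(b,c,d,e,f)$, the constant $a$ determines the ring and lies in a single class modulo $K/\gcd(\lambda,K)$. This corresponds to their condition (2b).

\section{The integral classification}\label{sec:integral}

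We identify $\Z X+\Z Y+\Z Z$ with $\Z^3$. For positive integers $x,y,z$, put $v=(x,y,z)$ and $D=1+|v|^2$.

\subsection{Associativity is automatic}

\begin{proposition}\label{prop:auto}
Every solution of \eqref{eq:dim} in nonnegative integers defines a fusion ring of type $(1,x,y,z)$.
\end{proposition}

\begin{proof}
We may assume that $z\geq x,y$. The first equation shows that $v$ is primitive. The system says that $(1,x,y,z)^T$ is an eigenvector of $N_X,N_Y,N_Z$ with eigenvalues $x,y,z$. Since this vector is positive, these eigenvalues are the spectral radii.

Each of the commutators $[N_Y,N_Z]$, $[N_Z,N_X]$, $[N_X,N_Y]$ is skew-symmetric and kills both $(1,0,0,0)^T$ and $(1,x,y,z)^T$. So its first row and column vanish, and its entries in positions $(Y,Z)$, $(Z,X)$, $(X,Y)$ form a multiple of $v$. Let $E$ be the $3\times3$ integer matrix whose rows are these three triples. The $(U',V')$-entry of $[N_U,N_V]$ is $\langle UU',VV'\rangle-\langle VU',UV'\rangle$, which is unchanged on exchanging $(U,V)$ with $(U',V')$. Hence $E$ is symmetric, and $E=\mu\,vv^T$ for some $\mu$, which is an integer because $v$ is primitive. The last diagonal entry gives
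\[
\mu z^2=(1+ad+bg+ch)-(b^2+d^2+e^2).
\]

If a structure constant $N$ is attached to three basis elements of dimensions $v_1,v_2,v_3$, then $Nv_1\le v_2v_3$ and $Nv_2\le v_1v_3$ by \eqref{eq:dim}, so $N\le v_3$. Therefore
\[
1\le1+ad+bg+ch\le1+ax+by+cz=x^2,\qquad 1\le b^2+d^2+e^2\le bx+dy+ez=xy.
\]
Both numbers lie in $[1,z^2]$, so $\mu=0$. The three matrices commute, which is associativity.
\end{proof}

\subsection{The type determines the ring}
The first assertion of the next lemma is known; compare \cite{ABPP} and \cite[Lemma 6.1]{DPP}.

\begin{lemma}\label{lem:small}
If a fusion ring has type $(1,x,y,z)$ with $x,y,z\geq2$, then $x,y,z$ are distinct and the ring is self-dual and simple. Moreover, $D\geq62$.
\end{lemma}

\begin{proof}
Suppose that $y=z$. Taking dimensions in $XX^*$ gives $\gcd(x,y)=1$, so $x\neq y$ and $X^*=X$. The coefficient of $X$ in $XY$ is then a multiple of $y$, hence is $0$ or $y$. If it is $y$, then $XY=yX$, so $X$ does not occur in $YY^*$ and $y^2\equiv1\pmod y$, which is absurd. Thus $Y$ does not occur in $X^2$, and likewise $Z$ does not. Then $x^2\equiv1\pmod x$, again absurd. So the dimensions are distinct and the ring is self-dual. The same congruence excludes a subring of rank two, and the ring is simple by Lemma \ref{lem:rankthree}.

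Let $x<y<z$. If $x=2$, the equations \eqref{eq:dim} for $X^2$ and $XY$ force $(a,b,c,y)=(0,1,0,3)$ and $(d,e,z)=(0,1,4)$. The equation for $XZ$ becomes $3+4f=8$, which is impossible. If $v=(3,4,5)$, then $(a,b,c)$ is $(0,2,0)$ or $(1,0,1)$. The first case gives $4d+5e=6$. The second gives $4d+5e=12$, so $e=0$ and $5f=12$. Both are impossible, and $D\geq1+3^2+4^2+6^2$.
\end{proof}

Write $C(\xi,\eta,\zeta)=\langle\xi\eta,\zeta\rangle$ for $\xi,\eta,\zeta\in\R^3$.

\begin{lemma}\label{lem:spectral}
In a self-dual fusion ring of type $(1,x,y,z)$, orthonormal vectors $\xi,\eta\in\R^3$ satisfy $|C(\xi,\xi,\xi)|\le\sqrt D$ and $|C(\xi,\xi,\eta)|\le\sqrt{D/2}$.
\end{lemma}

\begin{proof}
The four characters $\chi_k$ of the ring are real. The vectors $(1,\chi_k(X),\chi_k(Y),\chi_k(Z))$ form an orthogonal basis of common eigenvectors of the multiplication matrices, with squared lengths $\phi_k\le D$. In the associated orthonormal coordinates, $C(\xi,\eta,\zeta)=\sum_k\sqrt{\phi_k}\,\xi_k\eta_k\zeta_k$, and the first bound follows. Since $\sum\xi_k\eta_k=0$ and $\sum|\xi_k\eta_k|\le1$, each $|\xi_k\eta_k|$ is at most $1/2$. Hence $\sum\xi_k^2|\eta_k|\le(\sum\xi_k^2\eta_k^2)^{1/2}\le1/\sqrt2$.
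\end{proof}

\begin{proposition}\label{prop:unique}
If $x,y,z\geq2$, then \eqref{eq:dim} has at most one solution in nonnegative integers.
\end{proposition}

\begin{proof}
Suppose that there are two. By Proposition \ref{prop:auto}, they define fusion rings, with trilinear forms $C\neq C'$. Put $T=C-C'$. Then $T(v,\cdot,\cdot)=0$, so $T$ is an integer-valued symmetric trilinear form on $\Z^3/\Z v$. We identify this lattice with the orthogonal projection of $\Z^3$ to the plane $v^\perp$, which has covolume $1/|v|$.

\emph{Step 1: the binary cubic form of $T$ has a repeated factor.}
In a basis $\xi,\eta$ of the plane, let $t_k$ be the value of $T$ on $3-k$ copies of $\xi$ and $k$ copies of $\eta$. The discriminant
\[
(t_0t_3-t_1t_2)^2-4(t_0t_2-t_1^2)(t_1t_3-t_2^2)
\]
is an integer in a lattice basis, hence lies in $|v|^6\Z$ in an orthonormal basis. A real binary cubic form has a real zero, so we can choose an orthonormal basis with $t_3=0$. By Lemma \ref{lem:spectral}, the absolute value of the discriminant is then
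\[
|4t_0t_2^3-3t_1^2t_2^2|\le(16\sqrt2+12)D^2<(D-1)^3=|v|^6,
\]
since $D\geq62$. So the discriminant is zero. The repeated factor is rational, and we write it as $\langle\ell,\cdot\rangle$ with $\ell\in\Z^3$ primitive and orthogonal to $v$. Put $L=|\ell|^2$. As $x,y,z$ are positive and distinct, $L\geq3$.

\emph{Step 2: $L^3\le4D$.}
Choose a basis $v,\xi,\eta$ of $\Z^3$ with $\langle\ell,\xi\rangle=0$ and $\langle\ell,\eta\rangle=1$. Then $v\times\xi=\pm\ell$ and $T(\xi,\xi,\cdot)=0$. The projection of $\xi$ to $v^\perp$ is orthogonal to $\ell$ and has length $|\ell|/|v|$, while the component of $\eta$ along $\ell$ has length $1/|\ell|$. Lemma \ref{lem:spectral} gives
\[
|T(\xi,\eta,\eta)|\le\frac{\sqrt{2D}}{|\ell|\,|v|}<1,
\]
so this integer is zero. Thus $T=t\,\ell\otimes\ell\otimes\ell$, where $t=T(\eta,\eta,\eta)$ is a nonzero integer. Evaluating at $\ell/|\ell|$ gives $L^{3/2}\le2\sqrt D$.

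\emph{Step 3: $D\le(L+1)(L+2)$.}
Multiplication by a vector of $\ell^\perp$ is the same in both rings, while the two squares of $\ell$ differ by $tL^2\ell$. For $\zeta,\zeta'\in\ell^\perp$, both rings satisfy $\langle\zeta\zeta',\ell^2\rangle=\langle\zeta\ell,\zeta'\ell\rangle$. Subtracting, we get $C(\zeta,\zeta',\ell)=0$. Therefore $\mathcal S=\Z\one+\Z v+\Z\xi$ is closed under multiplication, and there is a ring homomorphism $\psi:\mathcal S\to\Z$ with $\zeta\ell=\psi(\zeta)\ell$.

We have $(\one+v)\ell=\langle\ell,v\rangle(\one+v)=0$, so $\psi(v)=-1$. After adding a multiple of $v$ to $\xi$, we may assume that $\psi(\xi)=0$. With $R=|\xi|^2$, it follows that $\xi^2=R(\one+v)-k\xi$ for an integer $k$. Put $\theta=\langle\xi,v\rangle$. Taking dimensions gives $\theta^2=RD-k\theta$, and $|v\times\xi|^2=L$ gives $\theta^2=R(D-1)-L$. Hence $k\theta=R+L$, and in particular $k\neq0$.

Let $\xi'=kv-\xi$ and $R'=|\xi'|^2$. Then $\langle\xi,\xi'\rangle=L$ and $|\xi\times\xi'|^2=k^2L$, so $RR'=L^2+k^2L$. Since $R$ and $R'$ are positive integers,
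\[
k^2(D-1)=|\xi+\xi'|^2=R+R'+2L\le1+RR'+2L=(L+1)^2+k^2L.
\]
This proves Step 3.

As $D\geq62$, Step 3 gives $L\geq7$. Then $L^3>4(L+1)(L+2)\geq4D$, contradicting Step 2.
\end{proof}

We now prove Theorem \ref{thm:integral}. The dimensions of a self-dual fusion ring satisfy \eqref{eq:dim}, so the first paragraph follows from Lemma \ref{lem:small} and Propositions \ref{prop:auto} and \ref{prop:unique}.

Consider a nonpointed integral ring with an invertible basis element $Y\neq\one$. Suppose that multiplication by $Y$ fixes no basis element. Then $Y^2=\one$, $YX=Z$, and $Y$ does not occur in $XX^*$. So $x=z$ and $x^2\equiv1\pmod x$, and the ring is pointed, a contradiction. Thus $Y$ fixes a basis element, whose multiplication matrix has two equal rows. The ring is therefore vanishing and non-simple. By \cite[Theorem 1.1, Lemmas 2.2 and 3.2, Remark 3.3]{DPP}, there are exactly four such integral rings, of the stated types. \qed

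\subsection{Proof of Theorem \ref{thm:family}}
Define ten numbers by
\begin{align*}
196a&=1623t^2-635t-116,& 196f&=943t^2+25t+328,\\
196b&=348t^2-346t+356,& 196g&=552t^2-1048t+640,\\
196c&=773t^2+589t+152,& 196h&=824t^2+284t+608,\\
196d&=1368t^2-20t+320,& 196i&=892t^2+134t+460,\\
196e&=1028t^2-222t+304,& 196j&=909t^2+1017t+388.
\end{align*}
At $t=76$ they are
\[
47582,\ 10123,\ 23009,\ 40308,\ 30210,\ 27801,\ 15864,\ 24396,\ 26341,\ 27184,
\]
so they are positive integers for every positive $t\equiv76\pmod{196}$. Let $\xi=(1,1,1)^T$, $\eta=(t+2,\,2t-1,\,-3t)^T$, and $\nu=14t^2+6$. Comparing coefficients in $t$, one checks that the associated trilinear form satisfies
\[
C(\xi,\cdot,\cdot)=\nu\,\xi\xi^T-\xi\eta^T-\eta\xi^T,\qquad C(\eta,\cdot,\cdot)=I-\eta\eta^T.
\]
For $v=\nu\xi-\eta$ we get $C(v,\cdot,\cdot)=vv^T-I$, which is \eqref{eq:dim}. Theorem \ref{thm:integral} gives a simple fusion ring of the announced type.

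Its three determinants are $e^2-df$, $e^2-bi$, and $e^2-ch$. For $t\geq76$, each constant appearing in them is within $2\%$ of its leading term. This gives $bi<ch<e^2<df$, so the ring is nonvanishing. Its global dimension is $\asymp t^4$, whence the lower bound.

By \cite[Theorem 1.5]{DPP}, a simple integral vanishing ring is determined by the integers $\lambda,p_0,q_0$ of Subsection \ref{ss:vanishing}, and $\lambda(p_0^2+q_0^2)=d+f\le2\sqrt D$ is a Fibonacci number. There are $O(\log D)$ such numbers, and the divisor bound gives the upper bound. \qed

\section{An application: counting fusion rings of rank four}\label{sec:count}

We prove Theorem \ref{thm:count}. The upper bound is read off from the classification. For the lower bound, we cover the set of solutions by quadrics, let unit groups of quaternion orders act on them, and count points in their orbits.

\subsection{The upper bound}
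In Lemma \ref{lem:nsd} we have $|x|,|y|,|k|\le B$. A pair with $xy\ne0$ allows $O(1+B/|xy|)$ values of $k$, and the pairs with $xy=0$ give $O(B)$ rings. So there are $O(B^2)$ non-self-dual rings.

In family (I) of Lemma \ref{lem:deg}, a pair $(h,i)$ allows $O(1+B/\max(h,i))$ pairs $(g,j)$, for a total of $O(B^2)$. In family (II), fix $(p,q)$ and let $M=\max(p,|q|)\le B$. Then $|r|,|s|\le B/M$, and $(a,\rho)$ solves the Pell equation $a^2-(q^2+4p^2)\rho^2=-4$, which has $O(\log B)$ solutions with $0\le a\le B$. Summing over $(p,q)$ gives $O(B^2\log^2B)$.

A simple self-dual ring with $\det(N_X)=0$ has $df>0$ by \cite[Lemma 3.1]{DPP}, so Subsection \ref{ss:vanishing} applies. Fix $(p_0,q_0)$ and let $M=\max(p_0,q_0)\le\sqrt B$. There are $O(B)$ possible pairs $(b,c)$, at most two for each value of $K\le2B^{3/2}$. With $\tau$ the divisor function, the number of rings is at most
\[
\sum_{(b,c)}\ \sum_{\lambda\le B/M^2}\Bigl(1+\frac{B\gcd(\lambda,K)}K\Bigr)\ll\frac{B^2}{M^2}\sum_{K\le2B^{3/2}}\frac{\tau(K)}K\ll\frac{B^2\log^2B}{M^2}.
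\]
Summing over $(p_0,q_0)$ gives $O(B^2\log^3B)$.

\subsection{Pl\"ucker coordinates and quaternion orders}
Put $\alpha=d+f-a$, $\beta=b+i-g$, $\gamma=c+h-j$, and
\[
Q=e^2+d\alpha+b\beta-bi-ch-df.
\]
Equations \eqref{eq:A}--\eqref{eq:C} are equivalent to $Q=1$ together with
\begin{equation}\label{eq:plucker}
\begin{gathered}
e\alpha=bh+ci-bc,\qquad e\beta=cd+fh-dh,\qquad e\gamma=bf+di-fi,\\
d\alpha+b\beta=f\alpha+c\gamma=i\beta+h\gamma.
\end{gathered}
\end{equation}
As in Bhargava's parametrization of quartic rings \cite{Bha}, these are Pl\"ucker relations. Precisely, let $\Lambda$ be the lattice of vectors $(P_1,P_2,P_3,U_1,U_2,U_3)\in\Z^6$ with $P_1+P_2+P_3=0$. For coordinates $P,U$, let $[P,U]$ be the linear form on $\bigwedge^2\Lambda$ sending $A\wedge A'$ to $P(A)U(A')-U(A)P(A')$. The formulas $e=[P_1,P_2]$ and
\begin{align*}
d&=[P_2,U_1],& f&=[U_1,P_3],& \alpha&=[U_2,U_3],\\
i&=[P_3,U_2],& b&=[U_2,P_1],& \beta&=[U_3,U_1],\\
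c&=[P_1,U_3],& h&=[U_3,P_2],& \gamma&=[U_1,U_2]
\end{align*}
identify $\bigwedge^2\Lambda$ with the lattice of tuples $(a,\dots,j)$, and every $A\wedge A'$ satisfies \eqref{eq:plucker}. So a nonnegative tuple $A\wedge A'$ with $Q=1$ is a fusion ring. On tuples of the form $A\wedge A'$, the value of $Q$ is unchanged by a cyclic permutation of the indices.

To $A=(P_1,\dots,U_3)\in\Lambda$ we attach the ternary form
\[
q_A(\xi)=P_1\xi_1^2+P_2\xi_2^2+P_3\xi_3^2+U_1\xi_2\xi_3+U_2\xi_3\xi_1+U_3\xi_1\xi_2
\]
and its half-discriminant $\Delta(A)=4P_1P_2P_3+U_1U_2U_3-\sum_kP_kU_k^2$. If $\Delta(A)\ne0$, the even Clifford ring $\cO_A$ of $q_A$ is a quaternion order of reduced discriminant $|\Delta(A)|$. Its algebra splits over a field exactly when $q_A$ is isotropic there \cite[Chapters 5 and 22]{Voi}. It splits over $\R$, since $q_A$ has trace zero. We write $\nrd$ for the reduced norm.

\begin{lemma}\label{lem:clifford}
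Let $A\in\Lambda$ be primitive with $P_3\ne0$ and $\Delta(A)\ne0$. Then $A\wedge\Lambda$ is an $\cO_A$-module on which $Q(o\,\omega)=\nrd(o)\,Q(\omega)$. The restriction of $Q$ to $A\wedge\Lambda$ has signature $(2,2)$.
\end{lemma}

\begin{proof}
Identify $A\wedge\Lambda$ with $\mathcal L=\Lambda/\Z A\simeq\Z^4$. Let $\upsilon_1,\upsilon_2,\upsilon_3$ be the last three basis vectors of $\Z^6$, let $\epsilon_1=(0,1,-1,0,0,0)$, and put $\omega_1=\epsilon_1\wedge\upsilon_1-\upsilon_2\wedge\upsilon_3$. Define $\epsilon_2,\epsilon_3,\omega_2,\omega_3$ by cyclic permutation, and let $\omega_\xi=\sum_k\xi_k\omega_k$. Expanding gives
\[
\tfrac12\,A\wedge\omega_\xi\wedge\omega_\xi=-q_A(\xi)\ \epsilon_1\wedge\epsilon_2\wedge\upsilon_1\wedge\upsilon_2\wedge\upsilon_3.
\]
So, in a suitably oriented basis of $\mathcal L$, the image of $\omega_\xi$ in $\bigwedge^2\mathcal L$ is an alternating integer matrix $W_\xi$ with $\Pf(W_\xi)=q_A(\xi)$.

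For an alternating $4\times4$ matrix $W$, let $W^\#$ be its Pfaffian adjugate. It is alternating, depends linearly on $W$, and satisfies $WW^\#=W^\#W=\Pf(W)I$. The matrices $\left(\begin{smallmatrix}0&W_\xi\\W_\xi^\#&0\end{smallmatrix}\right)$ thus define an action of the Clifford algebra of $q_A$ on $\mathcal L\oplus\mathcal L^\vee$. The even part preserves both summands, and the transpose of $o\in\cO_A$ acting on $\mathcal L$ is its conjugate $\bar o$ acting on $\mathcal L^\vee$.

For $\ell\in\mathcal L$, the expression $\ell^TW_\xi^\#W_\eta W_\zeta^\#\ell$ vanishes when $\xi=\eta$ or $\eta=\zeta$. So it equals $\det(\xi,\eta,\zeta)\,Q'(\ell)$ for a quadratic form $Q'$. If $\xi,\eta,\zeta$ is a $q_A$-orthogonal basis of $\Q^3$, then $\xi\eta\zeta$ is central in the Clifford algebra, and $\bar o\,\xi\eta\zeta\,o=\nrd(o)\,\xi\eta\zeta$. Hence $Q'(o\ell)=\nrd(o)Q'(\ell)$.

We claim that $Q'=\pm Q$. The first column of $W^\#$ is $(0,W_{34},W_{42},W_{23})^T$. Therefore, in any rational basis of determinant one starting with $\ell$, the number $Q'(\ell)$ is, up to sign, the determinant of $\omega_1,\omega_2,\omega_3$ modulo $\ell$. Let $\ell$ be the class of $A'$. Since $P_3\ne0$, we may restrict to the dense set where $A\wedge A'$ has $e\neq0$, and use the basis $\ell,\upsilon_1,\upsilon_2,\pm\upsilon_3/e$. We have
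\[
P_1(A)A'-P_1(A')A=e\,\epsilon_1+(f-d)\upsilon_1-b\,\upsilon_2+c\,\upsilon_3.
\]
Modulo $A$ and $A'$, this gives $-e\,\omega_1\equiv e\,\upsilon_2\wedge\upsilon_3+c\,\upsilon_3\wedge\upsilon_1+b\,\upsilon_1\wedge\upsilon_2$, and similarly for $\omega_2,\omega_3$. Thus
\[
\pm Q'(\ell)=\frac1e\det\begin{pmatrix}e&c&b\\h&e&d\\i&f&e\end{pmatrix}=e^2-bi-ch-df+\frac{cdi+bfh}e,
\]
and this equals $Q(A\wedge A')$ by \eqref{eq:plucker}. The claim follows.

Finally, a direct substitution gives
\begin{equation}\label{eq:binary}
Q\bigl(A\wedge(u_1\upsilon_1+u_2\upsilon_2)\bigr)=P_3\,(P_2u_1^2+U_3u_1u_2+P_1u_2^2),
\end{equation}
so $Q(\omega)\ne0$ for some $\omega\in A\wedge\Lambda$. The map $o\mapsto o\,\omega$ then shows that $Q$ is similar over $\R$ to the determinant on $M_2(\R)$.
\end{proof}

\begin{lemma}\label{lem:many}
Let $\mathcal A$ be a ball in $\Lambda\otimes\R$. For large $H$, there are $\gg H^5$ vectors $A\in\Lambda\cap H\mathcal A$ satisfying the hypotheses of Lemma \ref{lem:clifford}, such that $\cO_A\otimes\Q$ is a division algebra and $Q$ takes the value $1$ on $A\wedge\Lambda$.
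\end{lemma}

\begin{proof}
Let $G_3=P_3(U_3^2-4P_1P_2)$ and $G_1=P_1(U_1^2-4P_2P_3)$. Consider the vectors with
\[
A\equiv(1,1,-2,0,0,1)\pmod 9\qquad\text{and}\qquad\gcd(G_1(A),G_3(A))=1.
\]
The polynomials $G_1,G_3$ are coprime. By Ekedahl's sieve \cite[Lemma 5.1]{Poo}, the upper density of the vectors at which they share a prime factor larger than $M$ tends to $0$ as $M\to\infty$. There is no local obstruction: the congruence gives $G_1\equiv8\pmod9$, and $G_3(0,-1,1,0,0,1)=1$. So $H\mathcal A$ contains $\gg H^5$ such vectors. They are primitive, with $P_3\neq0$ and $\Delta(A)\equiv-6\pmod9$.

Modulo $9$, the form $q_A$ is $(\xi_1-\xi_2)^2+3\xi_1\xi_2-2\xi_3^2$, which has no primitive zero. So $\cO_A\otimes\Q$ is a division algebra. The binary form \eqref{eq:binary} has discriminant $P_3G_3$, and therefore represents $1$ over $\Z_\pi$ for every prime $\pi\nmid G_3$. By cyclic symmetry, $Q$ also represents $1$ over $\Z_\pi$ when $\pi\nmid G_1$. A nondegenerate indefinite integral form in four variables represents every nonzero integer that it represents over all $\Z_\pi$ \cite[Chapter 9, Theorem 1.5]{Cas}, and we are done.
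\end{proof}

\subsection{Counting in an orbit}
Fix a Haar measure on $G=\mathrm{SL}_2(\R)$. Let $\cO$ be an order of reduced discriminant $N$ in a quaternion division algebra over $\Q$, with an isomorphism $\cO\otimes\R\simeq M_2(\R)$, and let $\Gamma\subset G$ be its group of elements of norm one. We use two known facts, whose implied constants do not depend on $\cO$.

First, $\vol(\Gamma\backslash G)\ll_\varepsilon N^{1+\varepsilon}$. For a maximal order this follows from Eichler's volume formula \cite[Chapter 39]{Voi}. Passing to a suborder of index $J$ multiplies the volume by at most $J\prod_{\pi\mid J}(1-1/\pi)^{-4}$.

Second, by the Jacquet--Langlands correspondence \cite{JL} and the Kim--Sarnak bound \cite{KS}, the nonzero Laplace eigenvalues of $\Gamma\backslash\mathbb H$ are at least $\frac14-(\frac7{64})^2$. The resulting decay of matrix coefficients \cite[Section 9.1]{Ven} says that, for smooth functions $F,F'$ on $\Gamma\backslash G$ and $y\in G$,
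\begin{equation}\label{eq:mixing}
\int_{\Gamma\backslash G}F(x)F'(xy)\,dx=\frac{\int F\int F'}{\vol(\Gamma\backslash G)}+O_\varepsilon\bigl(\|y\|^{-25/32+\varepsilon}S(F)S(F')\bigr),
\end{equation}
where $S$ is an $L^2$-Sobolev norm of fixed order. The next lemma is the classical passage from mixing to counting, as in \cite{EM}, with attention paid to uniformity.

\begin{lemma}\label{lem:orbit}
Let $\mathcal U\subset M_2(\R)$ be a neighborhood of a matrix of rank one, and let $\varepsilon>0$. If $T$ is large and $N\le T^{25/32-\varepsilon}$, then every coset $\Gamma y_0\subset G$ has $\gg T^{2-\varepsilon}/N$ elements in $T\mathcal U$. The constants depend only on $\mathcal U$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Choose a small ball $\mathcal U'$ around the given matrix and a symmetric neighborhood $\mathcal V$ of $1$ in $G$, such that $\mathcal V\mathcal U'\mathcal V\subset\mathcal U$ and all traces in $\mathcal V^2$ lie in $(1,3)$. Let $\varphi\geq0$ be smooth, compactly supported in $\mathcal V$, and of integral one. Put
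\[
F(x)=\sum_{o\in\Gamma}\varphi(o^{-1}x),\qquad F'(x)=\sum_{o\in\Gamma}\varphi\bigl((oy_0)^{-1}x\bigr).
\]
Traces in $\Gamma$ are integers, and in a division algebra the only element of norm $1$ and trace $2$ is $1$. So each sum has at most one nonzero term at any point, and $S(F)$, $S(F')$ depend only on $\varphi$.

The left side of \eqref{eq:mixing} unfolds to $\sum_{o\in\Gamma}\int_G\varphi(x)\varphi((oy_0)^{-1}xy)\,dx$. Integrate it over $y\in G\cap T\mathcal U'$, a set of measure $\asymp T^2$ on which $\|y\|\asymp T$. Each $o$ contributes at most $1$, and contributes nothing unless $oy_0\in T\mathcal U$. Hence
\[
|\Gamma y_0\cap T\mathcal U|\geq\vol(G\cap T\mathcal U')\Bigl(\frac1{\vol(\Gamma\backslash G)}-O\bigl(T^{-25/32+\varepsilon/2}\bigr)\Bigr).
\]
Since $\vol(\Gamma\backslash G)\ll NT^{\varepsilon/4}\le T^{25/32-3\varepsilon/4}$, the first term dominates.
\end{proof}

\subsection{The lower bound}
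Let $A_0=(0,2,-2,-1,-1,2)$, which is primitive with $\Delta(A_0)=8$. The tuple
\[
\omega_0=A_0\wedge(-1,1,0,1,-1,0)
\]
has $(a,\dots,j)=(3,1,2,3,2,2,1,2,2,2)$ and $Q(\omega_0)=0$. By Lemma \ref{lem:clifford}, $Q$ has signature $(2,2)$ on $A_0\wedge\Lambda$. The Gram--Schmidt process therefore provides isometries
\[
\iota_A:(M_2(\R),\det)\longrightarrow\bigl(A\wedge(\Lambda\otimes\R),\,Q\bigr)
\]
depending continuously on $A\in\Lambda\otimes\R$ near $A_0$. The matrix $\iota_{A_0}^{-1}(\omega_0)$ has rank one. Choose a neighborhood $\mathcal U$ of it and a ball $\mathcal A$ around $A_0$ such that, for $A\in\mathcal A$, all tuples in $\iota_A(\mathcal U)$ have their ten entries $a,\dots,j$ in $(1/2,4)$.

Let $\varepsilon>0$ be small and $B$ large, and put $T=B/4$ and $H=T^{25/96-\varepsilon}$. Take $A$ as in Lemma \ref{lem:many}, and $\omega\in A\wedge\Lambda$ with $Q(\omega)=1$. Put $y_0=\iota_{A/H}^{-1}(\omega)\in G$. The map $o\mapsto\iota_{A/H}^{-1}(o\,\omega)\,y_0^{-1}$ is a unital isometry from $\cO_A\otimes\R$ to $M_2(\R)$, hence an isomorphism or an anti-isomorphism of algebras. The group of elements of norm one is stable under $o\mapsto\bar o$. So in both cases $\iota_{A/H}^{-1}$ maps the orbit of $\omega$ under this group onto a coset $\Gamma y_0$ as in Lemma \ref{lem:orbit}, with $N=|\Delta(A)|\ll H^3$. That lemma gives $\gg T^{2-\varepsilon}/H^3$ tuples in $A\wedge\Lambda$ with $Q=1$ and all entries in $(T/2,B)$. Each of them is a fusion ring of multiplicity at most $B$.

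Such a tuple is primitive, because $Q=1$. If it arose from two nonproportional vectors $A,A_1\in H\mathcal A$, then $A\wedge A_1$ would be a nonzero integer multiple of it. Its entries would then be $O(H^2)$, whereas they exceed $T/2$. We have thus found
\[
\gg H^5\cdot T^{2-\varepsilon}H^{-3}=T^{121/48-3\varepsilon}
\]
distinct tuples. An isomorphism class accounts for at most six of them, and Theorem \ref{thm:count} follows. \qed

\end{document}
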